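# A short proof of the Chen–Tian–Zhang smoothing theorem for the Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Tian and Zhang proved that the Kähler–Ricci flow can be started, uniquely, from a positive current with $C^{1,1}$ potential, and that it is smooth for positive time. The known proofs first bound the volume form on both sides and then estimate the Laplacian of the potential. We show that the volume estimates are unnecessary. A single maximum principle, whose barrier is essentially the potential itself, gives the upper and lower bounds for the metric and also preserves the initial upper bound. The same barrier gives strong $L^p$ convergence of the volume forms for every $1<p<\infty$.

## 1. Introduction

Let $(M,\hat\omega)$ be a compact connected Kähler manifold of dimension $n$, and write $dd^c=\sqrt{-1}\,\partial\bar\partial$. Set
$$\theta_t=\hat\omega-t\operatorname{Ric}(\hat\omega),\qquad T_{\max}=\sup\{t>0:[\theta_t]\text{ is a Kähler class}\}.$$
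Let $\mathcal P=\{\varphi\in C^\infty(M):\hat\omega+dd^c\varphi>0\}$, and let $\overline{\mathcal P}$ be its closure in the uniform norm. If $\varphi$ solves
$$\dot\varphi=\log\frac{\omega^n}{\hat\omega^n},\qquad \omega=\omega(t)=\theta_t+dd^c\varphi_t>0, \tag{1}$$
then $\omega$ solves the Kähler–Ricci flow $\partial_t\omega=-\operatorname{Ric}(\omega)$.

The main theorem of Chen, Tian and Zhang [CTZ, Theorem 1.1] is the following.

**Theorem 1.** *Let $\varphi_0$ be continuous, with $0\le\hat\omega+dd^c\varphi_0\le\Lambda\hat\omega$ as currents for some $\Lambda$. There is a unique smooth Kähler–Ricci flow $\omega(t)=\theta_t+dd^c\varphi_t$ on $(0,T_{\max})$ such that, as $t\to0$, $\varphi_t\to\varphi_0$ in $C^{1,\alpha}$ for all $\alpha\in(0,1)$. Uniqueness also holds on any shorter interval $(0,T)$, and needs only uniform convergence.*

The hypothesis covers every $\hat\omega$-plurisubharmonic function of class $C^{1,1}$, and the initial current may degenerate. The choice of reference forms is immaterial: another smooth family of representatives of $[\theta_t]$ starting at $\hat\omega$ changes $\varphi_t$ by a smooth family vanishing at $t=0$.

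We also prove the second theorem of that paper [CTZ, Theorem 1.3], which is stated there for $p\ge3$ with convergence in $L^2$.

**Theorem 2.** *Let $\varphi_0\in\overline{\mathcal P}$ satisfy $(\hat\omega+dd^c\varphi_0)^n=f_0\hat\omega^n$ with $f_0\in L^p$, $1<p<\infty$. There is a smooth Kähler–Ricci flow $\omega(t)=\theta_t+dd^c\varphi_t$ on $(0,T_{\max})$ such that, as $t\to0$, $\varphi_t\to\varphi_0$ uniformly and $\omega(t)^n/\hat\omega^n\to f_0$ in $L^p$. It is the only smooth flow in the classes $[\theta_t]$ whose volume ratio tends to $f_0$ in $L^r$ for some $r>1$.*

The condition on the class is implicit in [CTZ]. It is necessary, since distinct flat metrics on a torus can have the same volume form.

### Previous proofs

The smoothing property was extended by Song–Tian [ST] and Székelyhidi–Tosatti [SzT]. Guedj–Zeriahi [GZ] treated all currents with zero Lelong numbers, and Di Nezza–Lu [DL] proved uniqueness in that generality. These results allow rougher data than ours, and [GZ, DL] remain the basis of current work such as [DGL].

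The simplest route to Theorem 1 that I know of takes smoothing from [GZ, §§3–4], which streamlines [ST], and takes the control at $t=0$ from [CTZ, Proposition 3.1]. To pass from the bound on $\varphi$ to the bounds on $\omega$, it applies the maximum principle to five functions.

| Purpose | Test function |
|---|---|
| Upper volume bound for $t>0$ | $t\dot\varphi-(\varphi-\varphi_0)-nt$ |
| Lower volume bound for $t>0$ | $\dot\varphi+A\varphi-n\log t$ |
| Upper metric bound, after restarting at $s>0$ | $t\log\operatorname{tr}_{\hat\omega}\omega(t+s)-A\varphi_{t+s}$ |
| Upper volume bound down to $t=0$ | $\dot\varphi-A\varphi$ |
| Upper metric bound down to $t=0$ | $e^{-A\varphi}\operatorname{tr}_{\hat\omega}\omega$ |

The third and fifth use the Aubin–Yau inequality. The lower metric bound is then deduced from the second and third. This route also quotes the maximal existence theorem for smooth data [TZ].

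### What is new

* Proposition 4 replaces all five arguments. It uses no estimate for $\dot\varphi$, no evolution equation for $\dot\varphi$, and no restarting. In place of the Aubin–Yau computation it uses the Bochner formula for one holomorphic section.
* Maximal existence for smooth data follows from the same estimate, so it is no longer an input.
* For Theorem 2, one integration by parts replaces Lemmas 2.4 and 2.5 of [CTZ], including the four claims and the cutoff argument in the latter. It also gives the stronger conclusion stated above.

The proof of Theorem 1 occupies Sections 2–4. Besides basic Kähler identities and the classical maximum principle, it uses three textbook facts:

1. short-time existence for smooth strictly parabolic scalar equations;
2. interior Schauder estimates for linear parabolic equations;
3. a continuous function $u$ with bounded distributional Laplacian is $C^{1,\alpha}$ for all $\alpha<1$, with
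$$\|u\|_{C^{1,\alpha}}\le C_\alpha\big(\|u\|_\infty+\|\Delta_{\hat\omega}u\|_\infty\big). \tag{2}$$

It needs no Evans–Krylov theory, pluripotential theory or regularization theorem. Theorem 2 also uses the elliptic theorems of Yau, Bedford–Taylor and Kołodziej, on which its original proof rests as well. They are stated in Section 5.

Several ingredients are borrowed. The approximation scheme and the use of a time weight come from [CTZ, ST]. The properness of $\lambda\mapsto\log\lambda+c/\lambda$ is a device I recall from the treatment of smooth data in [SW]. Inequality (4) below is a one-section form of both the Aubin–Yau inequality and the parabolic Schwarz lemma. Section 3 is known and is included to make the proof complete.

## 2. The metric estimate

Write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$, $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $\Box=\partial_t-\Delta$. Unmarked norms and the connection $D=\nabla+\bar\nabla$ are those of $\omega(t)$. We denote the holomorphic tangent bundle by $TM$.

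### The Bochner formula

**Lemma 3.** *Along the Kähler–Ricci flow, every smooth time-dependent local section $\sigma$ of $TM^{\otimes k}\otimes T^*M^{\otimes l}$ satisfies*
$$\Box|\sigma|^2=-|D\sigma|^2+2\operatorname{Re}\langle\dot\sigma-g^{i\bar j}\nabla_i\nabla_{\bar j}\sigma,\sigma\rangle. \tag{3}$$
*If $\sigma$ is holomorphic, nowhere zero and independent of $t$, then*
$$\Box\log|\sigma|^2\le0. \tag{4}$$

*Proof.* Let $\mathcal R$ be the Ricci endomorphism, acting on tensors as a derivation. The flow equation and the identity $g^{i\bar j}[\nabla_i,\nabla_{\bar j}]=\mathcal R$ give, respectively,
$$\partial_t|\sigma|^2=2\operatorname{Re}\langle\dot\sigma,\sigma\rangle-\langle\mathcal R\sigma,\sigma\rangle,$$
$$\Delta|\sigma|^2=|D\sigma|^2+2\operatorname{Re}\langle g^{i\bar j}\nabla_i\nabla_{\bar j}\sigma,\sigma\rangle-\langle\mathcal R\sigma,\sigma\rangle.$$
Subtracting gives (3). In the holomorphic case, by Cauchy–Schwarz,
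$$\Box\log|\sigma|^2=-\frac{|\nabla\sigma|^2}{|\sigma|^2}+\frac{|\langle\nabla\sigma,\sigma\rangle|^2}{|\sigma|^4}\le0.\qquad\blacksquare$$

### Comparison

For smooth solutions $\varphi,\psi$ of (1),
$$t\mapsto\max_M(\varphi_t-\psi_t)\quad\text{is nonincreasing.} \tag{5}$$
Indeed, suppose that for some $\varepsilon>0$ the function $\varphi-\psi-\varepsilon t$ had a maximum after the initial time of a compact interval. There $dd^c\varphi\le dd^c\psi$, so $\dot\varphi\le\dot\psi$, which is a contradiction. The same argument compares a solution with sub- and supersolutions.

Fix $0<T<T_{\max}$, and choose $h\in C^\infty(M)$ with $\theta_T+T\,dd^ch>0$. By linear interpolation there is $c>0$ such that
$$\eta_t:=\theta_t+t\,dd^ch\ge c\,\hat\omega\qquad(0\le t\le T).$$
For the rest of this section, $\varphi$ is a smooth solution of (1) on $M\times[0,T']$, where $T'\le T$. Put $C_0=\sup_{M\times[0,T]}|\log(\eta_t^n/\hat\omega^n)-h|$. Comparison with $th\pm(\|\varphi_0\|_\infty+C_0t)$ gives
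$$|\varphi-th|\le\|\varphi_0\|_\infty+C_0T. \tag{6}$$

### The barrier

Choose $K\ge1$, depending only on $\hat\omega$, such that $-\operatorname{Ric}(\hat\omega)\le K\hat\omega$ and every nonzero element of $T_xM$ or $T_x^*M$ extends to a local holomorphic section $\sigma$ with
$$dd^c\log|\sigma|_{\hat\omega}^2\le K\hat\omega\quad\text{at }x. \tag{7}$$
To obtain (7), cover $M$ by finitely many compact subsets of charts and extend with constant coefficients. The left side is unchanged by scaling $\sigma$, so it is bounded by compactness.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ relative to $\hat\omega$. Since $dd^c(\varphi-th)=\omega-\eta_t$, equation (1) gives
$$\Box(\varphi-th)=\sum_i\log\lambda_i-h-n+\operatorname{tr}_\omega\eta_t\ \ge\ \sum_i\Big(\log\lambda_i+\frac c{\lambda_i}\Big)-h-n.$$
Choose $A\ge1$ with $Ac\ge(T+1)K+1$. The function $A\log\lambda-|\log\lambda|+1/\lambda$ is bounded below on $(0,\infty)$. So for a large constant $B$, the function
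$$b=A(\varphi-th)+Bt$$
satisfies
$$\Box b>\sum_i|\log\lambda_i|+(T+1)K\sum_i\frac1{\lambda_i}. \tag{8}$$
The constants $A$ and $B$ do not depend on the solution. By (6), $|b|$ is bounded in terms of $\hat\omega$, $T$ and $\|\varphi_0\|_\infty$.

In the next proof, the first sum in (8) absorbs the derivative of the time weight, and the second absorbs the background curvature.

### The estimate

**Proposition 4.** *Let $\mu$ be either $\lambda_{\max}$ or $1/\lambda_{\min}$, and let $a\in[0,1]$. Then $(t+a)\log\mu-b$ attains its maximum over $M\times[0,T']$ at $t=0$.*

*Proof.* The continuous function $\mu(x,t)$ is the maximum of $|\sigma|^2/|\sigma|^2_{\hat\omega}$ over nonzero $\sigma\in T_xM$ in the first case, and over nonzero $\sigma\in T_x^*M$ in the second.

Suppose that $(t+a)\log\mu-b$ has a maximum at $(x_0,t_0)$ with $t_0>0$. Take $\sigma$ realizing $\mu(x_0,t_0)$ and extend it as in (7), independently of $t$. Then
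$$H=(t+a)\log\frac{|\sigma|^2}{|\sigma|^2_{\hat\omega}}-b$$
is at most $(t+a)\log\mu-b$, with equality at $(x_0,t_0)$. So the smooth function $H$ also has a maximum there. At that point, (4), (7) and (8) give
$$0\le\Box H\le\log\mu+(t_0+a)K\sum_i\frac1{\lambda_i}-\Box b<0,$$
a contradiction. $\blacksquare$

Let $C=2\sup|b|$. Taking $a=0$ with both choices of $\mu$, we get
$$e^{-C/t}\,\hat\omega\le\omega(t)\le e^{C/t}\,\hat\omega. \tag{9}$$
Taking $a=1$ and $\mu=\lambda_{\max}$, we get, for any $\Lambda\ge1$,
$$\omega(0)\le\Lambda\hat\omega\quad\Longrightarrow\quad\omega(t)\le e^C\Lambda\,\hat\omega. \tag{10}$$

## 3. Higher derivatives

The first half of the next proof is Calabi's estimate in the form given by Phong–Šešum–Sturm [PSS] and Sherman–Weinkove [ShW]. It is another application of (3).

**Lemma 5.** *Let $\varphi$ be a smooth solution of (1) on a time interval $[t_0,t_1]\subset[0,T]$, with $|\varphi|\le N$ and $N^{-1}\hat\omega\le\omega\le N\hat\omega$. For $\delta>0$, each space-time derivative of $\varphi$ is bounded on $M\times[t_0+\delta,t_1]$ in terms of its order and $N,\delta,T,\hat\omega$.*

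*Proof.* Work on a coordinate ball times $[t_0,t_1]$. We shrink this cylinder as needed, always keeping the final time $t_1$.

Regard the Christoffel symbols $\Gamma$ of $g$ as a tensor, namely the difference between $\nabla$ and the flat connection. We have $\partial_t\Gamma_{ij}^k=-\nabla_iR_j{}^k$ and $\nabla_{\bar m}\Gamma_{ij}^k=-R_{i\bar mj}{}^k$. The second Bianchi identity therefore gives $\dot\Gamma=g^{l\bar m}\nabla_l\nabla_{\bar m}\Gamma$. Apply (3) to $\Gamma$ and to the coordinate fields $\partial_k$:
$$\Box|\Gamma|^2=-|D\Gamma|^2,\qquad \Box\sum_k|\partial_k|^2=-\sum_k|\nabla\partial_k|^2\le-C^{-1}|\Gamma|^2.$$
If $\zeta\geq 0$ is a cutoff vanishing near the parabolic boundary, then
$$\Box(\zeta^2|\Gamma|^2)\le-\zeta^2|D\Gamma|^2+C\zeta|\Gamma||D\Gamma|+C|\Gamma|^2\le C'|\Gamma|^2.$$
So $\zeta^2|\Gamma|^2+CC'\sum_k|\partial_k|^2$ is a subsolution of $\Box$, and is bounded by its boundary values. Hence the first spatial derivatives of $g$ are bounded on a smaller cylinder.

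Write $\hat\omega=dd^c\hat u$ on the ball and put $u=\hat u+t\log\det(\hat g_{i\bar j})+\varphi$. Then $g_{i\bar j}=u_{i\bar j}$ and $\dot u=\log\det(u_{i\bar j})$. Differentiating gives
$$\Box u_k=0,\qquad \Box g_{k\bar l}=(\partial_{\bar l}g^{i\bar j})\,\partial_kg_{i\bar j}=O(1).$$

A standard barrier (cf. [Gi]) now gives continuity in time. Let $v$ be the real or imaginary part of $g_{k\bar l}$. It is bounded and Lipschitz in space, and $\Box v$ is bounded. Choose $C_1$ large and then $C_2$ large. For $0<\varepsilon\le1$ and $t\ge s$, the maximum principle on a ball of fixed radius about $y$ gives
$$|v(x,t)-v(y,s)|\le C_1\Big(\varepsilon+\frac{|x-y|^2}{\varepsilon}\Big)+C_2\frac{t-s}{\varepsilon}.$$
Taking $x=y$ and $\varepsilon=\sqrt{t-s}$ shows that $g$ is uniformly $\frac12$-Hölder in time.

The coefficients of $\Box$ are thus bounded in the parabolic Hölder space $C^\alpha$, and $u_k$ is bounded by (2). Apply the Schauder estimates to $\Box u_k=0$. A parabolic $C^{m+\alpha}$ bound on $g$ gives a $C^{m+2+\alpha}$ bound on $u_k$, and hence a $C^{m+1+\alpha}$ bound on $g$. Induction on $m$, together with $\dot u=\log\det g$, finishes the proof. $\blacksquare$

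## 4. Proof of Theorem 1

**Step 1: smooth data.** Let $\varphi_0\in\mathcal P$. Suppose that the maximal smooth solution of (1) lives on $[0,T)$ with $T<T_{\max}$. By (6), (9) and Lemma 5, on $[T/2,T)$ all derivatives of $\varphi$ are bounded and $\omega$ is uniformly positive. So the solution extends smoothly to time $T$, and past $T$ by short-time existence. This is a contradiction, so the solution exists on $[0,T_{\max})$.

**Step 2: data in $\overline{\mathcal P}$.** Let $\varphi_{0,j}\in\mathcal P$ converge uniformly to $\varphi_0$. By (5), the corresponding solutions converge uniformly on $M\times[0,T_{\max})$. Their limit $\varphi$ is continuous and equals $\varphi_0$ at $t=0$. By (6), (9) and Lemma 5, the convergence is smooth on compact subsets of $M\times(0,T_{\max})$, and the limit form is positive there. Thus $\varphi$ solves (1) for $t>0$.

**Step 3: uniqueness.** Let $\varphi$ be as in Step 2. Let $\tilde\omega(t)=\theta_t+dd^c\psi_t$ be any smooth Kähler–Ricci flow on an interval $(0,T)$, $T\le T_{\max}$, such that
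$$\operatorname{osc}_M(\psi_t-\varphi_0)\to0\qquad(t\to0). \tag{11}$$
Fix $\tau\in(0,T)$ and put
$$\tilde\varphi_t=\psi_\tau+\int_\tau^t\log\frac{\tilde\omega(s)^n}{\hat\omega^n}\,ds.$$
The forms $\theta_t+dd^c\tilde\varphi_t$ and $\tilde\omega(t)$ agree at $t=\tau$ and have the same time derivative. So $\tilde\varphi$ solves (1), and $\tilde\varphi_t-\psi_t$ is constant on $M$. Applying (5) in both directions gives, for $0<s<t$,
$$\operatorname{osc}(\psi_t-\varphi_t)\le\operatorname{osc}(\psi_s-\varphi_s).$$
The right side tends to $0$ as $s\to0$. Hence $\tilde\omega=\omega$.

**Step 4: the data of Theorem 1.** By (2), $\varphi_0\in C^1$. Take a finite partition of unity $\{\rho_\nu\}$ subordinate to charts. Let $\varphi_\nu^\varepsilon$ be the mollification of $\varphi_0$ in the $\nu$-th chart, and put $\psi^\varepsilon=\sum_\nu\rho_\nu\varphi_\nu^\varepsilon$. Since $\sum\rho_\nu=1$ and $\varphi_\nu^\varepsilon\to\varphi_0$ in $C^1$ on $\operatorname{supp}\rho_\nu$, the product rule gives
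$$dd^c\psi^\varepsilon=\sum_\nu\rho_\nu\,dd^c\varphi_\nu^\varepsilon+o(1)$$
uniformly on $M$. Mollifying the inequalities $-\hat\omega\le dd^c\varphi_0\le(\Lambda-1)\hat\omega$, we find positive numbers $\delta=\delta(\varepsilon)\to0$ with
$$-\delta\hat\omega<\hat\omega+dd^c\psi^\varepsilon\le(\Lambda+\delta)\hat\omega.$$
So the functions $\psi^\varepsilon/(1+\delta)$ lie in $\mathcal P$, converge uniformly to $\varphi_0$, and have Kähler forms at most $(\Lambda+2)\hat\omega$.

Use these approximations in Step 2, and fix $T<T_{\max}$. By (10), the limit satisfies $0<\omega(t)\le C\hat\omega$ on $(0,T]$. By (2), $\varphi_t$ is then bounded in $C^{1,\beta}$ for every $\beta<1$. The inclusion $C^{1,\beta}\subset C^{1,\alpha}$ is compact for $\alpha<\beta$, and $\varphi_t\to\varphi_0$ uniformly. Therefore $\varphi_t\to\varphi_0$ in $C^{1,\alpha}$ for every $\alpha<1$. Uniqueness is Step 3. $\blacksquare$

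## 5. Proof of Theorem 2

Fix $T<T_{\max}$, let $A$ and $b$ be as in Section 2, and write $f=\omega^n/\hat\omega^n$.

**Lemma 6.** *For a smooth solution of (1) on $[0,T]$ and $p>1$, the integral*
$$J(t)=\int_Mf^p\,e^{-(p-1)b}\,\hat\omega^n$$
*satisfies $J(t)\le e^{Ant}J(0)$.*

*Proof.* Put $w=\log f-b$, so that $J=\int e^{(p-1)w}\omega^n$. Taking the trace of $\partial_t\omega=dd^c\log f-\operatorname{Ric}(\hat\omega)$ gives
$$\partial_t\log f\le\Delta\log f+K\sum_i\lambda_i^{-1}.$$
By (8), this implies $\dot w\le\Delta w$. Since $\Delta b=A(n-\operatorname{tr}_\omega\eta_t)\le An-K\sum_i\lambda_i^{-1}$, it also implies $\partial_t\log f\le\Delta w+An$. Hence
$$J'\le\int_Me^{(p-1)w}\,(p\,\Delta w+An)\,\omega^n\le AnJ,$$
where the last step is an integration by parts. $\blacksquare$

We use the following elliptic results. None of them concerns the flow.

* **(Y)** Every smooth $F>0$ with $\int F\hat\omega^n=\int\hat\omega^n$ equals $(\hat\omega+dd^c\psi)^n/\hat\omega^n$ for some $\psi\in\mathcal P$ [Y].
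* **(BT)** If continuous plurisubharmonic functions converge locally uniformly, their Monge–Ampère measures converge weakly [BT].
* **(K1)** Two continuous $\hat\omega$-plurisubharmonic functions with the same Monge–Ampère measure, of density in $L^r$ for some $r>1$, differ by a constant [K03].
* **(K2)** Let $\vartheta_j\to\hat\omega$ smoothly be Kähler forms. Let $\psi_j$ be smooth, with $\vartheta_j+dd^c\psi_j>0$ and $\sup\psi_j=0$. If the ratios $(\vartheta_j+dd^c\psi_j)^n/\hat\omega^n$ are bounded in $L^r$ for some $r>1$, then the $\psi_j$ are uniformly Hölder continuous. See [K08], and [D+, Theorem A\*] for varying forms.

They have the following consequence.

> **(E)** If the ratios in (K2) converge to $f_0$ in $L^r$, then $\operatorname{osc}(\psi_j-\varphi_0)\to0$.

Indeed, the sequence $\psi_j$ is precompact in $C^0$ by (K2). Every limit has Monge–Ampère measure $f_0\hat\omega^n$ by (BT), and so differs from $\varphi_0$ by a constant by (K1).

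**Existence.** By (BT), $\int f_0\hat\omega^n=\int\hat\omega^n$. Choose smooth positive functions $F_j$ with this same integral and $F_j\to f_0$ in $L^p$. By (Y) and (E), they are the volume ratios of potentials $\varphi_{0,j}\in\mathcal P$ which, after adding constants, converge uniformly to $\varphi_0$. Step 2 of Section 4 gives a flow with $\varphi_t\to\varphi_0$ uniformly.

Along these approximations, $b$ converges uniformly, while $f$ converges smoothly for $t>0$ and in $L^p$ at $t=0$. So Lemma 6 passes to the limit. With $G_t=f_t\,e^{-(p-1)b_t/p}$, it gives
$$\limsup_{t\to0}\|G_t\|_{L^p}\le\|G_0\|_{L^p}.$$
As $t\to0$, we have $b_t\to b_0$ uniformly, and $f_t\hat\omega^n\to f_0\hat\omega^n$ weakly by (BT). Since $G_t$ is bounded in $L^p$, it follows that $G_t\to G_0$ weakly in $L^p$. In the uniformly convex space $L^p$, weak convergence and the displayed inequality imply strong convergence. Thus $G_t\to G_0$, and hence $f_t\to f_0$, in $L^p$.

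**Uniqueness.** Let $\tilde\omega(t)\in[\theta_t]$ be a smooth flow whose volume ratio tends to $f_0$ in $L^r$. By the $\partial\bar\partial$-lemma, write $\tilde\omega(t)=\theta_t+dd^c\psi_t$ with $\sup\psi_t=0$. Applying (E) along an arbitrary sequence $t_j\to0$ gives (11). Step 3 of Section 4 then shows that $\tilde\omega=\omega$. $\blacksquare$

## References

Numbered statements and sections in [CTZ], [GZ] and [D+] refer to the arXiv versions.

[BT] E. Bedford, B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976).

[CTZ] X. X. Chen, G. Tian, Z. Zhang, *On the weak Kähler–Ricci flow*, Trans. Amer. Math. Soc. 363 (2011), 2849–2863; arXiv:0802.0809.

[D+] J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Kołodziej, A. Zeriahi, *Hölder continuous solutions to Monge–Ampère equations*, J. Eur. Math. Soc. 16 (2014); arXiv:1112.1388.

[DGL] E. Di Nezza, V. Guedj, C. H. Lu, *Geometric smoothing by the Kähler–Ricci flow*, arXiv:2607.08325.

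[DL] E. Di Nezza, C. H. Lu, *Uniqueness and short time regularity of the weak Kähler–Ricci flow*, Adv. Math. 305 (2017); arXiv:1411.7958.

[Gi] B. H. Gilding, *Hölder continuity of solutions of parabolic equations*, J. London Math. Soc. (2) 13 (1976).

[GZ] V. Guedj, A. Zeriahi, *Regularizing properties of the twisted Kähler–Ricci flow*, J. Reine Angew. Math. 729 (2017); arXiv:1306.4089.

[K03] S. Kołodziej, *The Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003).

[K08] S. Kołodziej, *Hölder continuity of solutions to the complex Monge–Ampère equation with the right-hand side in $L^p$: the case of compact Kähler manifolds*, Math. Ann. 342 (2008); arXiv:math/0611051.

[PSS] D. H. Phong, N. Šešum, J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007).

[ShW] M. Sherman, B. Weinkove, *Interior derivative estimates for the Kähler–Ricci flow*, Pacific J. Math. 257 (2012), 491–501; arXiv:1107.1853.

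[ST] J. Song, G. Tian, *The Kähler–Ricci flow through singularities*, Invent. Math. 207 (2017); arXiv:0909.4898.

[SW] J. Song, B. Weinkove, *An introduction to the Kähler–Ricci flow*, in Lecture Notes in Math. 2086, Springer, 2013.

[SzT] G. Székelyhidi, V. Tosatti, *Regularity of weak solutions of a complex Monge–Ampère equation*, Anal. PDE 4 (2011); arXiv:0912.1808.

[TZ] G. Tian, Z. Zhang, *On the Kähler–Ricci flow on projective manifolds of general type*, Chinese Ann. Math. Ser. B 27 (2006).

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
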